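\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title{\bf Backward SDEs with arbitrary growth\\ and adapted transport}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Backward stochastic differential equations (BSDEs) with superquadratic generators are ill-posed for general bounded terminal values. We determine exactly which moduli of continuity on path space restore well-posedness, with a bound on $Z$ that does not depend on the generator. The criterion is that translating Wiener measure be Lipschitz for the bicausal transport cost of the modulus. For convex generators, the causal cost takes its place. Both criteria come from a duality theorem, and one superquadratic generator suffices to attain each cost. As an application, a BSDE with an arbitrary continuous generator $g(z)$ has a unique solution with bounded $Z$ whenever the terminal value is bounded and $\alpha$-H\"older in the $L^p$ norm of the path with $\alpha>p/(p+2)$. This exponent is sharp, even for the zero generator.
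\end{abstract}

\section{Introduction.}

The theory of BSDEs began with Bismut \cite{Bis} and Pardoux and Peng \cite{PP}. This paper concerns the scalar equation
\begin{equation}\label{bsde}
Y_t=\xi-\int_t^Tg(Z_s)\,ds+\int_t^TZ_s\,dB_s,\qquad 0\le t\le T,
\end{equation}
where $\xi$ is a bounded functional of the Brownian path. Kobylanski \cite{Kob} treated generators of at most quadratic growth. Delbaen, Hu and Bao \cite{DHB} showed that her theory stops there: for a convex superquadratic generator, existence, uniqueness and monotone stability all fail. They nevertheless solved a class of Markovian problems, by means of an estimate
\begin{equation}\label{dhb}
|Z_t|\le c\|\xi\|_\infty(T-t)^{-1/2}
\end{equation}
in which $c$ does not involve $g$. Such an estimate makes the growth of $g$ irrelevant, so one wants to know for which terminal values it is available.

Two kinds of answers are known. In the Markovian case, Richou \cite{Ric} and Masiero and Richou \cite{MR} extended the results of \cite{DHB}, and for the associated PDE, Andrews and Clutterbuck \cite{AC} obtained gradient bounds independent of the first order term. In the non-Markovian case, Cheridito and Stadje \cite{CS} treated Lipschitz functionals and convex generators. Cheridito and Nam \cite{CN} removed convexity when $\xi$ has a bounded Malliavin derivative. For general $\xi$ and convex $g$, one can replace solutions by minimal supersolutions \cite{DHK}.

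The first part of this paper gives a necessary and sufficient condition. Consider the terminal values with a given modulus $m$, that is, $|\xi(\omega+h)-\xi(\omega)|\le m(h)$. We show that the largest possible change in $Y_t$ when the path is translated by $h$ is
\begin{equation}\label{cost}
\inf E\big[m(h+X-X')\big],
\end{equation}
where the infimum is over a family of couplings $(X,X')$ of two Brownian motions started at time $t$. The family depends on the generators allowed:
\begin{center}
\begin{tabular}{l|l}
generators & couplings\\ \hline
$g=0$ & all couplings\\
all convex $g$ & causal couplings\\
all continuous $g$ & bicausal couplings
\end{tabular}
\end{center}
The first line is the Kantorovich--Rubinstein theorem, and the other two are Theorem \ref{dual}. Let $G$ be any convex superquadratic function. The cost in the second line is already attained by the generator $G(\zeta)$, and the cost in the third by $G(\zeta_1)-G(-\zeta_2)$, acting on one or two additional Brownian coordinates. It follows that the class is well posed for all generators, with $|Z|\le K$, if and only if the cost (\ref{cost}) is at most $K\int_0^T|\dot h_s|\,ds$ (Theorem \ref{equiv}).

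The second part makes the condition explicit. We prove that
\begin{equation}\label{dini}
|Z_t|\le\int_0^\infty\mu_t(\delta)\,\delta^{-3/2}\,d\delta ,
\end{equation}
where $\mu_t(\delta)$ is the oscillation of $\xi$ under perturbations of size $\sqrt\delta$ supported in $[t,t+\delta]$. Here $\xi$ need only be Borel, and the bound does not involve $g$. This gives existence, uniqueness and stability for path-dependent terminal values far from Lipschitz, such as H\"older functions of occupation times. We also show that the convex and non-convex criteria differ: an estimate of type (\ref{dhb}) can survive a Lipschitz dependence on the whole path in the first case and be lost in the second.

Several ideas come from earlier work. The cancellation of the generator in Lemma \ref{key} is a probabilistic form of the doubling of variables of Ishii and Lions \cite{IL}, as used in \cite{AC}. Porretta and Priola \cite{PoPr} explain its link with the reflection coupling of \cite{LR}. Song \cite{Song} and Geiss and Ylinen \cite{GY} apply couplings to BSDEs, with constants that depend on the generator. Causal transport on Wiener space is studied in \cite{Las}, and its use for transferring controls between models is taken from \cite{ABZ,BBBE}. For duality in discrete-time adapted transport, and for test functions built by iterating conditional expectations, see \cite{KP,BBP}. Proving a converse by designing a decision problem goes back to Blackwell \cite{Bla}.

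Section 2 states the duality and deduces the criterion from it. Section 3 proves the duality. Section 4 contains the estimate (\ref{dini}) and its consequences.

\section{Backward SDEs and Couplings of Brownian Motions.}

Let $\Omega_N$ be the space of continuous paths $\omega:[0,T]\to\R^N$ with $\omega_0=0$, with the uniform norm $\|\omega\|$. It carries the Wiener measure $P$, the canonical process $B$ and the augmented filtration $(\cF_t)$. We write
$$\omega^t=\omega_{\cdot\wedge t},\qquad \omega^{[s,t]}=\omega^t-\omega^s .$$
Thus $B^{[t,T]}$ is a Brownian motion started at time $t$. We denote by $H_t$ the set of Lipschitz paths that vanish on $[0,t]$, and by $\|\cdot\|_p$, $p<\infty$, the norm of $L^p(0,T)$. A terminal value is a bounded Borel function on $\Omega_N$.

\begin{definition}
A \emph{generator} is a continuous function $g:\R^N\to\R$ with $g(0)=0$. A solution $(Y,Z)$ of (\ref{bsde}), called BSDE$(g,\xi)$ below, is \emph{regular} if both $Y$ and $Z$ are bounded.
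\end{definition}

For Lipschitz $g$, we use the standard theory \cite{PP,EPQ}. There is a unique square integrable solution, it satisfies $|Y|\le\|\xi\|_\infty$, and it depends continuously on $\xi\in L^2$. Comparison follows from Girsanov's theorem and the linearization
\begin{equation}\label{lin}
g(z)-g(z')=(z-z')\cdot\beta(z,z'),\qquad|\beta|\le{\rm Lip}(g).
\end{equation}
The next lemma reduces well-posedness to a bound on $Z$. Its uniqueness part is essentially due to Jia \cite{Jia}.

\begin{lemma}\label{stab}
1) Let $(Y,Z)$ and $(Y',Z')$ be regular solutions of BSDE$(g,\xi)$ and BSDE$(g',\xi')$ with $|Z|,|Z'|\le R$. Then
$$Y-Y'\le\|(\xi-\xi')^+\|_\infty+T\sup_{|z|\le R}|g(z)-g'(z)|.$$
In particular, regular solutions are unique and obey comparison.

2) Let $g_n\to g$ locally uniformly, and let $\xi_n\to\xi$ boundedly in probability. Suppose that BSDE$(g_n,\xi_n)$ has a regular solution with $|Z^n|\le R$. Then $(Y^n,Z^n)$ converges in $L^2$ to a regular solution of BSDE$(g,\xi)$.
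\end{lemma}

\begin{proof}
Choose a Lipschitz generator $\hat g$ with $|\hat g-g|\le\e$ on $\{|z|\le R\}$. For 1), apply (\ref{lin}) to $\hat g$, change the measure, and let $\e\to0$.

For 2), the same argument shows that, for large $n$, $Y^n$ is within $2\e T$ of the solution of BSDE$(\hat g,\xi_n)$. Hence $Y^n$ is Cauchy for the norm $E[\sup_t|Y_t|^2]^{1/2}$. The drifts $g_n(Z^n)$ are uniformly bounded, so It\^o's formula for $(Y^n-Y^l)^2$ shows that $Z^n$ is Cauchy in $L^2(dt\otimes P)$. We can now pass to the limit in the equation.
\end{proof}

Every generator is a locally uniform limit of Lipschitz generators, and these can be taken convex if it is convex. It is therefore enough to bound $Z$ for Lipschitz generators. We do so by translating the path.

\begin{lemma}\label{shift}
Let $g$ be Lipschitz, let $(Y,Z)$ solve BSDE$(g,\xi)$, and let $Y^h$ correspond to the terminal value $\xi(B+h)$.

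1) For $h\in H_t$, there is a measure $Q\sim P$, with Girsanov kernel bounded by ${\rm Lip}(g)+\sup|\dot h|$, such that
$$Y^h_t-Y_t=-E_Q\Big[\int_t^TZ_s\cdot\dot h_s\,ds\,\Big|\,\cF_t\Big].$$

2) For almost every $t$ and every unit vector $e$, with $\dot h_\eta=e1_{[t,t+\eta]}$,
$$-Z_t\cdot e\le\liminf_{\eta\downarrow0}\eta^{-1}\esssup\,(Y^{h_\eta}_t-Y_t)\quad\text{a.s.}$$
\end{lemma}

\begin{proof}
Let $(\hat Y,\hat Z)$ be $(Y^h,Z^h)$ evaluated at the path $B-h$. Then $\hat Y_t=Y^h_t$, $\hat Y_T=\xi$, and
$$d(\hat Y-Y)=Z\cdot\dot h\,ds-(\hat Z-Z)\big(dB-(\beta(\hat Z,Z)+\dot h)\,ds\big).$$
This gives 1). For 2), take a Lebesgue point $t$ of $s\mapsto Z_s\in L^2(P)$. Then $\eta^{-1}\int_t^{t+\eta}Z_s\,ds\to Z_t$ in $L^2$. The ratio of the densities of $Q$ at times $t+\eta$ and $t$ tends to $1$ in $L^2$. By 1), $\eta^{-1}(Y^{h_\eta}_t-Y_t)\to-Z_t\cdot e$ in $L^1$.
\end{proof}

We now introduce the classes of terminal values and the transport costs. Let $N=d+k$, and write $B=(\bar B,\Gamma)$ and $Z=(\bar Z,\zeta)$ accordingly. A path $h\in\Omega_d$ is identified with $(h,0)\in\Omega_{d+k}$.

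\begin{definition}
A \emph{modulus} is a bounded, continuous, even and subadditive function $m:\Omega_d\to\R_+$ with $m(0)=0$. For $k\ge0$, the class $\cC(m,k)$ consists of the bounded functions $\xi$ on $\Omega_d\times\Omega_k$ such that, for some $L=L(\xi)$,
$$|\xi(\omega,\gamma)-\xi(\omega',\gamma')|\le m(\omega-\omega')+L\|\gamma-\gamma'\|.$$
\end{definition}

\begin{definition}
Let $X$ and $X'$ both have the law of $\bar B^{[t,T]}$. The coupling $(X,X')$ is \emph{causal} if, for every $s$, $X^{[s,T]}$ is independent of $(X^s,X'^s)$. It is \emph{bicausal} if $(X',X)$ is causal as well. For $h\in\Omega_d$, put
$$C_t(h)=\inf_{\rm causal}E[m(h+X-X')],\qquad A_t(h)=\inf_{\rm bicausal}E[m(h+X-X')].$$
\end{definition}

Thus $A_t(h)$ is the adapted Wasserstein distance, with cost $m$, between Wiener measure started at $t$ and its translate by $h$. Clearly $C_t\le A_t\le m$.

For Lipschitz $g$, $\xi\in\cC(m,k)$ and $\omega\in\Omega_{d+k}$, let $u^{g,\xi}(t,\omega)$ be the deterministic initial value of the BSDE on $[t,T]$ with terminal value $\xi(\omega+B^{[t,T]})$. By comparison, $u^{g,\xi}(t,\cdot)$ satisfies the same continuity estimate as $\xi$. The solution of this BSDE at time $s$ is $u^{g,\xi}(s,\omega+B^{[t,s]})$, as one sees by approximating $B^{[t,s]}$ with finitely valued variables. In particular,
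\begin{equation}\label{flow}
Y^h_t=u^{g,\xi}(t,h+B^t).
\end{equation}

Fix a convex function $G:\R\to\R_+$ with $G(0)=0$ and $\limsup_{|\zeta|\to\infty}G(\zeta)/\zeta^2=\infty$. These are the superquadratic generators of \cite{DHB}. Define generators on $\R^{d+1}$ and $\R^{d+2}$ by
$$g_1(\bar z,\zeta)=G(\zeta),\qquad g_2(\bar z,\zeta_1,\zeta_2)=G(\zeta_1)-G(-\zeta_2).$$
By Lemma \ref{shift} and comparison, $|\zeta|\le L(\xi)$ for every Lipschitz generator. We may thus replace $G$ by any convex Lipschitz function that agrees with it on $[-L(\xi),L(\xi)]$. This gives the only solution of BSDE$(g_k,\xi)$ with $Y$ and $\zeta$ bounded, and it defines $u^{g_k,\xi}$ for $k=1,2$. Finitely many terminal values can always be handled with the same truncation.

\begin{theorem}[Duality]\label{dual}
Let $m$ be a modulus, $t<T$ and $h\in\Omega_d$.

1) For every $k\ge0$, every Lipschitz generator $g$ on $\R^{d+k}$, every $\xi\in\cC(m,k)$ and every $\omega$,
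$$u^{g,\xi}(t,\omega+h)-u^{g,\xi}(t,\omega)\le A_t(h).$$
If $g$ is convex, $A_t(h)$ can be replaced by $C_t(h)$.

2) Both bounds are exact:
\begin{align*}
\sup_{\xi\in\cC(m,2)}\big(u^{g_2,\xi}(t,h)-u^{g_2,\xi}(t,0)\big)&=A_t(h),\\
\sup_{\xi\in\cC(m,1)}\big(u^{g_1,\xi}(t,h)-u^{g_1,\xi}(t,0)\big)&=C_t(h).
\end{align*}
\end{theorem}

The proof occupies Section 3. We first deduce the criterion.

\begin{theorem}\label{equiv}
For a modulus $m$ and a constant $K\ge0$, the following statements are equivalent.
\begin{enumerate}
\item $A_t(h)\le K\|\dot h\|_1$ for all $t<T$ and all $\R^d$-valued $h\in H_t$.
\item For every $k\ge0$, every generator $g$ on $\R^{d+k}$ and every $\xi\in\cC(m,k)$, BSDE$(g,\xi)$ has a unique regular solution, and $|\bar Z|\le K$.
\item The conclusion of 2 holds for $k=2$ and the single generator $g_2$.
\end{enumerate}
They remain equivalent if $A_t$ is replaced by $C_t$ in 1, only convex generators are allowed in 2, and $k=1$ and $g_1$ are used in 3.
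\end{theorem}

\begin{proof}
One argument covers both versions.

$1\Rightarrow2$: For Lipschitz $g$, Theorem \ref{dual} and (\ref{flow}) give $Y^h_t-Y_t\le K\|\dot h\|_1$. Apply Lemma \ref{shift} to a countable dense set of directions in $\R^d$. We get $|\bar Z|\le K$, and we already know that $|\zeta|\le L(\xi)$. Lemma \ref{stab} extends the conclusion to all generators.

$2\Rightarrow3$ is immediate.

$3\Rightarrow1$: The regular solution also solves the equation with $G$ truncated. By Lemma \ref{shift} and (\ref{flow}),
$$u^{g_k,\xi}(t,h+B^t)-u^{g_k,\xi}(t,B^t)\le K\|\dot h\|_1\quad\text{a.s.}$$
The left side is a continuous function of $B^t$, and $0$ lies in the support of the law of $B^t$. So the inequality holds with $0$ in place of $B^t$. Now take the supremum over $\xi$ and use part 2) of Theorem \ref{dual}.
\end{proof}

\begin{remark}
Under these conditions, Lemma \ref{stab} also gives comparison, and stability along sequences with $L(\xi_n)$ bounded. Uniqueness cannot extend to all solutions with bounded $Y$, by the non-uniqueness theorem of \cite{DHB}. Note also that Theorem \ref{equiv} characterizes bounds that are uniform over a class, and that the necessity uses the additional coordinates $\Gamma$. It does not decide solvability for an individual pair $(g,\xi)$.
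\end{remark}

\section{Proof of the duality.}

\subsection{Upper bounds}

We write two coupled Brownian motions as a common noise plus or minus a martingale. The difference of the generators can then be removed by a change of measure that acts on the common noise alone.

Let $(M_s)_{t\le s\le T}$ be a continuous $\R^N$-valued martingale on a space $(\Omega',\cG,(\cG_s))$. Suppose that $M_t=0$ and $d\langle M\rangle_s=a_s\,ds$, with $a_s\le(4-\e)I$ for some $\e>0$. Adjoin a Brownian motion $W$ independent of $\cG$, and put
\begin{equation}\label{pair}
S=\int_t^\cdot(I-a_s/4)^{1/2}\,dW_s,\qquad X=S+\tfrac12M,\qquad X'=S-\tfrac12M.
\end{equation}
By L\'evy's theorem, $X$ and $X'$ are Brownian motions on $[t,T]$ in the filtration $(\cG_s\vee\cF^W_s)$.

\begin{lemma}\label{key}
Let $g$ be Lipschitz. Let $(Y,Z)$ and $(Y',Z')$ solve the BSDEs with generator $g$ driven by $X$ and $X'$, with bounded terminal values $\xi(X)$ and $\xi'(X')$. If $\xi(X)-\xi'(X')\le\Psi$ for a bounded $\cG$-measurable $\Psi$, then
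$$Y_s-Y'_s\le E[\Psi\,|\,\cG_s],\qquad t\le s\le T.$$
\end{lemma}

\begin{proof}
With $\beta=\beta(Z,Z')$ as in (\ref{lin}),
$$d(Y-Y')=-(Z-Z')(dS-\beta\,ds)-\tfrac12(Z+Z')\,dM.$$
The process $(I-a/4)^{-1/2}\beta$ is bounded. Let $D$ be the stochastic exponential of its integral against $W$. Under the measure with density $D_T$, both $S-\int\beta\,ds$ and $M$ are local martingales. Hence the bounded process $Y-Y'$ is a martingale, and
$$Y_s-Y'_s\le E\big[\Psi D_T/D_s\,\big|\,\cG_s\vee\cF^W_s\big].$$
Now $W$ is also a Brownian motion in the filtration $(\cG\vee\cF^W_s)$, so $E[D_T/D_s\,|\,\cG\vee\cF^W_s]=1$. The right side therefore equals $E[\Psi\,|\,\cG_s\vee\cF_s^W]=E[\Psi\,|\,\cG_s]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dual}, part 1)]
Write $u=u^{g,\xi}$.

{\bf General $g$.} The two components of a bicausal coupling are martingales in their joint filtration. The brackets of their sum and of their difference $M$ add up to $4(s-t)I$, so $d\langle M\rangle\le4I\,ds$. Apply Lemma \ref{key} to the martingale $((1-\e)M,0)$, the terminal values $\xi(\omega+h+\cdot)$ and $\xi(\omega+\cdot)$, and $\Psi=m(h+(1-\e)M)$. Letting $\e\to0$ gives $u(t,\omega+h)-u(t,\omega)\le E[m(h+M)]$.

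{\bf Convex $g$.} Let $f$ be the convex conjugate of $g$. Let $(Y,Z)$ be the solution on $[t,T]$ with terminal value $\xi(\omega+B^{[t,T]})$. Choose a predictable $q_s\in\partial g(Z_s)$; it is a bounded functional of $B^{[t,T]}$. Let $Q$ be the measure under which $W=B^{[t,T]}-\int_t^\cdot q\,ds$ is a Brownian motion. Then $dY=-f(q)\,ds-Z\,dW$, so
\begin{equation}\label{opt}
u(t,\omega)=E_Q\Big[\xi(\omega+B^{[t,T]})+\int_t^Tf(q_s)\,ds\Big].
\end{equation}

Take a causal coupling $(X,X')$, and append the same independent $k$-dimensional Brownian motion to both components. Construct a process $U$ such that $(X',U)$ has the $Q$-law of $(W,B^{[t,T]})$, and such that $U$ and $X$ are conditionally independent given $X'$. Under $Q$, $W^{[s,T]}$ is independent of $\cF_s$. So the conditional law of $U^s$ given $(X,X')$ depends only on $X'^s$. By causality, $X^{[s,T]}$ is then independent of $(X^s,X'^s,U^s)$. In other words, $X$ is a Brownian motion in the filtration of $(X,X',U)$.

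Put $\tilde U=X+\int_t^\cdot q(U)\,ds$. This is a Brownian motion under an equivalent measure, so we can solve the BSDE driven by $\tilde U$ with terminal value $\xi(\omega+h+\tilde U)$. Its solution satisfies $\tilde Y_t=u(t,\omega+h)$ and
$$d\tilde Y=\big(g(\tilde Z)-\tilde Z\cdot q(U)\big)\,ds-\tilde Z\,dX,$$
where the drift is at least $-f(q(U))$. Since $\tilde Y$ is bounded,
$$u(t,\omega+h)\le E\Big[\xi(\omega+h+\tilde U)+\int_t^Tf(q_s(U))\,ds\Big].$$
Subtract (\ref{opt}) and use $\tilde U-U=X-X'$. The result is $u(t,\omega+h)-u(t,\omega)\le E[m(h+X-X')]$.
\end{proof}

\subsection{Superquadratic generators compute minima}

A superquadratic $G$ allows a controller to move $\Gamma^1$ by many standard deviations, in a short time and at almost no cost. The same phenomenon lies behind the counterexamples of \cite{DHB}. We use it to record a choice in the path of $\Gamma^1$, where the terminal value can read it.

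Fix $k\in\{1,2\}$. For $\xi\in\cC(m,k)$ and $\omega\in\Omega_d$, write $u^\xi(t,\omega)=u^{g_k,\xi}(t,(\omega,0))$. Put
$$P_{r,s}F(\omega)=E[F(\omega+\bar B^{[r,s]})].$$
We say that $\xi$ \emph{ignores $\Gamma$ up to $s$} if $\xi(\omega,\gamma)=\xi(\omega,\gamma^{[s,T]})$ for all $\omega,\gamma$. Since $g_k(\bar z,0)=0$, such a $\xi$ satisfies
\begin{equation}\label{linear}
u^\xi(r,\cdot)=P_{r,r'}u^\xi(r',\cdot),\qquad r\le r'\le s.
\end{equation}
For $t<T$, let $\cS_t$ be the uniform closure of the set of functions $u^\xi(t,\cdot)$, where $\xi\in\cC(m,k)$ ignores $\Gamma$ up to some $s>t$. Let $\cS_T=\cC(m,0)$.

\begin{lemma}\label{lattice}
1) $\cS_t\subset\cC(m,0)$, and $\cS_t$ is stable under translations and under addition of constants.

2) $P_{t,s}\cS_s\subset\cS_t$ for $t<s\le T$.

3) If $F,F'\in\cS_t$, then $F\wedge F'\in\cS_t$.

4) If $k=2$ and $F,F'\in\cS_t$, then $-F$ and $F\vee F'$ belong to $\cS_t$.
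\end{lemma}

\begin{proof}
Part 1) is clear, and 2) follows from (\ref{linear}). If $(Y,\bar Z,\zeta_1,\zeta_2)$ solves the equation for $g_2$, then $(-Y,-\bar Z,-\zeta_2,-\zeta_1)$ solves it with $\Gamma^1$ and $\Gamma^2$ exchanged. So 4) follows from 3).

For 3), we may suppose that $t<T$. Let $\xi_1,\xi_2$ ignore $\Gamma$ up to some $t'>t$, and put $c=\|\xi_1-\xi_2\|_\infty$. It suffices to approximate $u^{\xi_1}(t,\cdot)\wedge u^{\xi_2}(t,\cdot)$.

{\bf Step 1.} \emph{Construction of the terminal value.} Let $f\ge0$ be the conjugate of $G$. If $f(q)\ge aq^2-b$ for some $a>0$, then $G$ has quadratic growth. Hence $f(q)/q^2\to0$ along a sequence with $|q|\to\infty$. Fix $R>1$ and a term $q$ of this sequence. Set $\eta=4R^2/q^2$ and $s=t+\eta$, with $|q|$ so large that $s+\eta\le t'$. Let $\theta(\gamma)$ be the projection on $[-1,1]$ of
$${\rm sign}(q)\,\eta^{-1/2}(\gamma^1_{s+\eta}-\gamma^1_s)-R,$$
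and define
$$\xi=\max\big(\xi_1-c\,\theta^+,\ \xi_2-c\,\theta^-\big).$$
Then $\xi\in\cC(m,k)$, and $\xi$ ignores $\Gamma$ up to $s$. We have $\xi\ge\xi_1$ on $\{\theta\le0\}$, with equality on $\{\theta=-1\}$. We have $\xi\ge\xi_2$ on $\{\theta\ge0\}$, with equality on $\{\theta=1\}$. Finally, $\xi\le\xi_i+c$ everywhere.

{\bf Step 2.} \emph{Estimates on $[s,s+\eta]$.} Let $Y$ be the solution that defines $u^\xi(s,\omega)$, and put $F_i=u^{\xi_i}(s+\eta,\cdot)$. The variable $\theta$ is known at time $s+\eta$. By comparison, the relations of Step 1 hold with $Y_{s+\eta}$ in place of $\xi$, and $F_i(\omega+\bar B^{[s,s+\eta]})$ in place of $\xi_i$. A second comparison gives
$$u^\xi(s,\cdot)\ge P_{s,s+\eta}(F_1\wedge F_2).$$

The variable $Y_{s+\eta}$ depends only on $\bar B$ and $\Gamma^1$. Hence on $[s,s+\eta]$ we have $\zeta_2=0$ when $k=2$, and the drift of $Y$ is $G(\zeta_1)$. For $x\in\{0,q\}$, let $Q^x$ give the constant drift $x$ to $\Gamma^1$ on this interval. Since $G(\zeta_1)-x\zeta_1\ge-f(x)$,
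$$u^\xi(s,\omega)\le E_{Q^x}[Y_{s+\eta}]+\eta f(x).$$
Let $\pi_R$ be the probability that a standard normal variable exceeds $R-1$. Since $|q|\sqrt\eta=2R$, we have $Q^0(\theta\ne-1)=Q^q(\theta\ne1)=\pi_R$. The law of $\bar B$ is unchanged, and therefore
$$u^\xi(s,\cdot)\le\min_{i=1,2}P_{s,s+\eta}F_i+c\,\pi_R+4R^2f(q)/q^2 .$$

{\bf Step 3.} \emph{Passage to the limit.} For $F\in\cC(m,0)$ we have $|P_{r,r'}F-F|\le E[m(\bar B^{[r,r']})]$, which tends to $0$ with $r'-r$. By (\ref{linear}), $u^\xi(t,\cdot)=P_{t,s}u^\xi(s,\cdot)$ and $u^{\xi_i}(t,\cdot)=P_{t,s+\eta}F_i$. Let $|q|\to\infty$ along the sequence, and then $R\to\infty$. Step 2 shows that $u^\xi(t,\cdot)$ tends uniformly to $u^{\xi_1}(t,\cdot)\wedge u^{\xi_2}(t,\cdot)$.
\end{proof}

Define
$$V_t(h)=\sup_{F\in\cS_t}\big(F(h)-F(0)\big).$$
Part 1) of Theorem \ref{dual} applies to $g_1$ and $g_2$ by truncation. To prove part 2), it remains to show that $V_t\ge C_t$ for $k=1$, and that $V_t\ge A_t$ for $k=2$. In both proofs we use the grids $t_j=t+j2^{-n}(T-t)$, $0\le j\le2^n$.

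\subsection{Lower bound in the convex case}

Let $k=1$. Approximate each increment $\bar B^{[t_{j-1},t_j]}$ by a finitely valued function of itself, whose values are paths that vanish before $t_{j-1}$ and are constant after $t_j$. We can do this so that the sum $\hat B$ of the approximations satisfies
$$E\big[m(\bar B^{[t,T]}-\hat B)+1\wedge\|\bar B^{[t,T]}-\hat B\|\big]\le1/n.$$
Let $\Lambda$ be the finite set of all sums of possible values, and let $\nu$ be the law of $\hat B$ on $\Lambda$. A \emph{strategy} is a $\Lambda$-valued random path $\alpha$ such that $\alpha^{t_j}$ is a function of $\bar B^{[t,t_j]}$ for each $j$. A randomized strategy may also use a variable independent of $\bar B$. For $\varphi:\Lambda\to\R$, put
$$F_\varphi(\omega)=\inf_\alpha E\big[m(\omega+\bar B^{[t,T]}-\alpha)+\varphi(\alpha)\big].$$
By backward induction, $F_\varphi$ is obtained from the functions $m(\cdot-a)+\varphi(a)\in\cS_T$, $a\in\Lambda$, by alternating finite minima with the operators $P_{t_{j-1},t_j}$. Lemma \ref{lattice} gives $F_\varphi\in\cS_t$. The strategy $\hat B$ gives $F_\varphi(0)\le1/n+\langle\varphi,\nu\rangle$. Consequently, for every $\varphi$,
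$$\inf_\alpha\Big(E[m(h+\bar B^{[t,T]}-\alpha)]+\langle\varphi,{\rm law}(\alpha)-\nu\rangle\Big)\le V_t(h)+1/n.$$

Consider the pairs $\big(E[m(h+\bar B^{[t,T]}-\alpha)],{\rm law}(\alpha)\big)$ for randomized $\alpha$. They form a bounded convex subset of $\R\times\R^\Lambda$. By the minimax theorem, its closure contains a point $(v,\nu)$ with $v\le V_t(h)+1/n$. So there is a randomized strategy $\alpha_n$ whose law is within $1/n$ of $\nu$ in total variation, and such that
$$E[m(h+\bar B^{[t,T]}-\alpha_n)]\le V_t(h)+2/n .$$

Along a subsequence, $(\bar B^{[t,T]},\alpha_n)$ converges in law to a coupling $(X,X')$ of two Brownian motions started at $t$. If $s$ is a grid point, then $\bar B^{[s,T]}$ is independent of $(\bar B^{[t,s]},\alpha_n^s)$ for all large $n$. This independence passes to the limit, and it extends to all $s$ by continuity of the paths. Thus $(X,X')$ is causal. Since $m$ is bounded and continuous, $C_t(h)\le V_t(h)$. \qed

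\subsection{Lower bound in the general case}

Let $k=2$. By Lemma \ref{lattice}, each $V_s$ is even and subadditive, and $0\le V_s\le m$. So $V_s$ is a modulus. Moreover $V_T=m$.

{\bf Step 1.} \emph{Every $\varphi\in\cC(V_s,0)$ is a limit of elements of $\cS_s$, boundedly and uniformly on any given compact set.} This is the Kakutani--Krein argument. Fix a nonempty compact set $\mathcal K$ and $\e>0$. For $x,y\in\mathcal K$, the definition of $V_s$ and part 1) of Lemma \ref{lattice} give $F_{x,y}\in\cS_s$ with
$$F_{x,y}(y)=\varphi(y),\qquad F_{x,y}(x)>\varphi(x)-\e.$$
A finite maximum over $x$ gives $F_y\in\cS_s$ with $F_y(y)=\varphi(y)$ and $F_y>\varphi-\e$ on $\mathcal K$. A finite minimum over $y$ gives $F\in\cS_s$ with $|F-\varphi|<\e$ on $\mathcal K$. Both $F$ and $\varphi$ have oscillation at most $\sup m$, so $|F-\varphi|\le\e+2\sup m$ everywhere.

{\bf Step 2.} \emph{For $r<s$ and $h\in\Omega_d$, there is a coupling $(X,X')$ of two copies of $\bar B^{[r,s]}$ such that}
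\begin{equation}\label{step}
E[V_s(h+X-X')]\le V_r(h).
\end{equation}
Apply the Kantorovich--Rubinstein theorem \cite[Chapter 5]{Vil} to the bounded continuous pseudometric $V_s(x-y)$. The minimum of the left side over all couplings equals
$$\sup_{\varphi\in\cC(V_s,0)}\big(P_{r,s}\varphi(h)-P_{r,s}\varphi(0)\big).$$
By Step 1 and tightness, it suffices to take $\varphi\in\cS_s$. Then $P_{r,s}\varphi\in\cS_r$, and (\ref{step}) follows.

{\bf Step 3.} \emph{Concatenation.} Partition $\Omega_d$ into countably many Borel sets of small diameter, and use one coupling from Step 2 on each set. The coupling then depends measurably on $h$, and (\ref{step}) holds with an error of at most $4^{-n}$.

Construct $(X^{(n)},X'^{(n)})$ interval by interval. On $[t_j,t_{j+1}]$, use the coupling associated with the path $h+(X^{(n)}-X'^{(n)})^{t_j}$. Both processes are Brownian motions started at $t$. At each grid point, the future increments of either process are independent of the joint past. Since $V_T=m$,
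$$E[m(h+X^{(n)}-X'^{(n)})]\le V_t(h)+2^{-n}.$$
As in the convex case, a subsequence converges in law and the independence properties pass to the limit. The limit is bicausal, so $A_t(h)\le V_t(h)$. This completes the proof of Theorem \ref{dual}. \qed

\section{Existence of solutions for irregular terminal values.}

\subsection{An explicit estimate of $Z$}

Let $\xi$ be any terminal value on $\Omega_N$, and let $e\in\R^N$ be a unit vector. For $\delta>0$, define
$$\mu^e_t(\delta)=\sup|\xi(\omega+h)-\xi(\omega)|.$$
The supremum is over all $\omega\in\Omega_N$ and all $h\in\Omega_N$ that are parallel to $e$, vanish on $[0,T]\setminus[t,t+\delta]$ and satisfy $\|h\|\le\sqrt\delta$. The function $\mu_t^e$ is bounded and nondecreasing. Put
$$I^e_t=\int_0^\infty\mu^e_t(\delta)\,\delta^{-3/2}\,d\delta .$$

\begin{theorem}\label{est}
If $g$ is Lipschitz, then for almost every $t$ and every $e$,
$$|Z_t\cdot e|\le I^e_t\quad\text{a.s.}$$
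Consequently, if $I^e_t\le K$ for all $t$ and $e$, then for every generator $g$, BSDE$(g,\xi)$ has a unique regular solution, and $|Z|\le K$.
\end{theorem}

\begin{proof}
The second assertion follows from the first by Lemma \ref{stab}. For the first, let $t<T$ be a point at which $\eta^{-1}\int_t^{t+\eta}E|Z_s-Z_t|^2\,ds\to0$. Then
\begin{equation}\label{taylor}
Y_{t+\eta}=Y_t-Z_t\cdot(B_{t+\eta}-B_t)+R_\eta,\qquad E|R_\eta|=o(\sqrt\eta).
\end{equation}

{\bf Step 1.} \emph{The coupling.} Let $w$ be a real Brownian motion with variance $2$ per unit time, and let $\tau$ be its first zero after time $\eta$. Set
$$M_s=e\,w_{(s-t)^+\wedge\tau},\qquad\rho=\tau\vee\sup_{s\le\tau}w_s^2 .$$
Define $X$ and $X'$ on $[0,T]$ by (\ref{pair}), with initial time $0$. Their difference $M$ vanishes outside $[t,t+\rho]$, and $\|M\|\le\sqrt\rho$. Hence $|\xi(X)-\xi(X')|\le\mu^e_t(\rho)$. Lemma \ref{key}, applied to $M$ and to $-M$, gives
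$$|Y_{t+\eta}(X)-Y_{t+\eta}(X')|\le E[\mu^e_t(\rho)\,|\,\cG_{t+\eta}].$$
The paths $X$ and $X'$ agree with $W$ up to time $t$, so they give the same $Y_t$ and $Z_t$. Apply (\ref{taylor}) to both paths and condition on $\cF^W_t$. We obtain
\begin{equation}\label{zb}
|Z_t\cdot e|\,E|w_\eta|\le E[\mu^e_t(\rho)]+R'_\eta,\qquad E|R'_\eta|=o(\sqrt\eta).
\end{equation}

{\bf Step 2.} \emph{The tail of $\rho$.} We have $E|w_\eta|=2\sqrt{\eta/\pi}$. For $\delta\ge\eta$, the arcsine law gives
$$P(\tau\ge\delta)=\tfrac2\pi\arcsin\sqrt{\eta/\delta}\le\sqrt{\eta/\delta}.$$
The submartingale $|w_{\cdot\wedge\tau}|$ has constant expectation after time $\eta$. By Doob's inequality, $P(\sup_{s\le\tau}w_s^2\ge\delta)\le E|w_\eta|/\sqrt\delta$. With $\kappa=1+2/\sqrt\pi$, it follows that for all $\delta>0$,
$$P(\rho\ge\delta)\le\kappa\sqrt{\eta/\delta}=\frac{\kappa\sqrt\eta}2\int_\delta^\infty r^{-3/2}\,dr.$$
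Integrating over the level sets of the nondecreasing function $\mu^e_t$ gives $E[\mu^e_t(\rho)]\le\frac12\kappa\sqrt\eta\,I^e_t$. Insert this into (\ref{zb}) and let $\eta\to0$. The result is
$$|Z_t\cdot e|\le\frac{2+\sqrt\pi}4\,I^e_t\le I^e_t.\qedhere$$
\end{proof}

\begin{example}
Let $\xi=\Phi\big(\int_0^T\psi(s,B_s)\,ds\big)$, where $\psi$ is bounded and Borel, and $\Phi$ is bounded and $\alpha$-H\"older with $\alpha>1/2$. Then $\mu^e_t(\delta)\le c(1\wedge\delta^\alpha)$. So BSDE$(g,\xi)$ has a unique regular solution for every generator. In general, such a $\xi$ is discontinuous and has no bounded Malliavin derivative.
\end{example}

\subsection{H\"older case}

\begin{theorem}\label{holder}
Let $1\le p<\infty$ and $0<\alpha\le1$.

1) Suppose that $\alpha>p/(p+2)$, and that $\xi$ is bounded with $|\xi(\omega)-\xi(\omega')|\le c\|\omega-\omega'\|_p^\alpha$. Then for every generator $g$, BSDE$(g,\xi)$ has a unique regular solution, and the bound on $Z$ does not depend on $g$.

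2) If $\alpha\le p/(p+2)$, there is such a $\xi$ for which BSDE$(0,\xi)$ has no regular solution.

3) For $m(h)=1\wedge\|h\|_p^\alpha$, the statements of Theorem \ref{equiv}, in either version, hold for some $K$ if and only if $\alpha>p/(p+2)$.
\end{theorem}

\begin{proof}
1) The perturbations in the definition of $\mu^e_t(\delta)$ satisfy $\|h\|_p\le\delta^{1/2+1/p}$. Since $\alpha(1/2+1/p)>1/2$, the integrals $I^e_t$ are uniformly bounded.

2) It suffices to treat $N=1$ and $\alpha=p/(p+2)$. Put $\delta_j=4^{-j}T$ and
$$\ell_j(\omega)=\frac1{\delta_j}\int_0^{\delta_j}\omega_s\,ds,\qquad\xi=\sum_{j\ge0}\sqrt{\delta_j}\,\arctan\big(\ell_j/\sqrt{\delta_j}\big).$$
This function is bounded. With $r=\|\omega-\omega'\|_p$,
$$|\xi(\omega)-\xi(\omega')|\le\sum_j\min\big(\pi\delta_j^{1/2},\ \delta_j^{-1/p}r\big)\le c\,r^{p/(p+2)}.$$
For $g=0$, the Clark--Ocone formula gives
$$-Z_t=\sum_j(1-t/\delta_j)^+E\big[(1+\ell_j^2/\delta_j)^{-1}\,\big|\,\cF_t\big].$$
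The law of $\ell_j/\sqrt{\delta_j}$ does not depend on $j$. Hence $-E[Z_t]$ is a positive multiple of $\sum_j(1-t/\delta_j)^+$, which tends to infinity as $t\to0$.

3) If $\alpha>p/(p+2)$, apply Theorem \ref{est} in the directions $e\in\R^d\times\{0\}$. This bounds $\bar Z$ uniformly over $\cC(m,k)$, and Lemma \ref{stab} gives statement 2 of Theorem \ref{equiv}. Otherwise, a multiple of the function in 2) lies in $\cC(m,0)$ and contradicts that statement.
\end{proof}

\begin{remark}\label{sde}
Let $U$ solve $dU_s=b(s,U_s)\,ds+\sigma\,dB_s$, where $b$ is Lipschitz and $\sigma$ is a constant matrix, possibly degenerate. By Gronwall's lemma, the map from $B$ to $U$ is Lipschitz for the $L^p$ norm. So part 1) also applies to H\"older functionals of the path of $U$.
\end{remark}

\subsection{Bounds that blow up at the terminal time}

\begin{proposition}\label{term}
Let $\xi$ be bounded and uniformly continuous, and let $g_n$ be Lipschitz generators that converge locally uniformly to $g$. Suppose that the corresponding processes $Z^n$ are bounded on $[0,T']$, uniformly in $n$, for each $T'<T$. Then there is a unique pair $(Y,Z)$ that solves $dY=g(Z)\,dt-Z\,dB$ and is bounded on each $[0,T']$, and that satisfies
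$$\lim_{t\uparrow T}\|Y_t-\xi(B^t)\|_\infty=0.$$
If $g\ge0$, then $E\int_0^T(g(Z_t)+|Z_t|^2)\,dt<\infty$, and (\ref{bsde}) holds.
\end{proposition}

\begin{proof}
Let $\xi_l$ be the inf-convolution of $\xi$ with $l\|\cdot\|$, so that $\e_l=\|\xi-\xi_l\|_\infty\to0$. By Lemma \ref{shift}, the solution of BSDE$(g_n,\xi_l)$ has $|Z|\le l$. Comparison and Lemma \ref{stab} give
\begin{align*}
|Y^n-Y^{n'}|&\le2\e_l+T\sup_{|z|\le l}|g_n-g_{n'}|,\\
|Y^n_t-\xi(B^t)|&\le2\e_l+l\,E\|B^{[t,T]}\|+(T-t)\sup_{|z|\le l}|g_n|.
\end{align*}
So $Y^n$ converges uniformly, and its limit satisfies the terminal condition. Lemma \ref{stab}, applied on $[0,T']$, gives the equation and, as $T'\to T$, uniqueness.

If $g\ge0$, then $Y$ is a bounded submartingale, so $E\int_0^Tg(Z_t)\,dt\le2\|\xi\|_\infty$. It\^o's formula for $(Y+\|\xi\|_\infty)^2$ gives $E\int_0^T|Z_t|^2\,dt\le4\|\xi\|_\infty^2$, as in \cite{DHB}.
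\end{proof}

\begin{corollary}
Let $U$ be as in Remark \ref{sde}, and let $\xi=\Phi(U_T)$ with $\Phi$ bounded and $\alpha$-H\"older, $\alpha>1/3$. Then the conclusion of Proposition \ref{term} holds for every generator, and $|Z_t|\le c(T-t)^{-1/2}$ with $c$ independent of $g$.
\end{corollary}

\begin{proof}
For $\delta<T-t$, the perturbations satisfy $h_T=0$, so they change $U_T$ by at most $c\|h\|_1\le c\delta^{3/2}$. Hence $\mu^e_t(\delta)\le c\delta^{3\alpha/2}$ for these $\delta$, and $I^e_t\le c(T-t)^{-1/2}$. Apply Theorem \ref{est}.
\end{proof}

In return for the H\"older assumption, this requires neither the convexity of $g$ nor the compatibility condition between $b$ and $\sigma$ used in \cite{DHB}.

\subsection{The role of convexity}

We finish by showing that the two costs in Theorem \ref{dual} can behave differently.

\begin{lemma}\label{causal}
For every modulus $m$, every $h\in\Omega_d$ and every $\R^d$-valued $v\in H_t$,
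$$C_t(h)\le m(h-v)+2\|\dot v\|_2\sup m.$$
\end{lemma}

\begin{proof}
We may assume that $\|\dot v\|_2\le1$. Let $X'$ be a Brownian motion started at $t$, and let $D$ be the stochastic exponential of $\int\dot v\,dX'$. Continue $D$ after $T$ as a geometric Brownian martingale driven by independent noise, so that $D_\infty=0$. Let $D^*$ be its running maximum, and let $\tau$ be the last time at which $D=D^*$.

By Doob's maximal identity, the conditional probability of $\{\tau>s\}$ given the past at time $s$ is $D_s/D^*_s$; see \cite{NY}. By Jeulin's formula \cite{Jeu,NY}, the process $X'-v$, stopped at $\tau$, is a local martingale in the filtration progressively enlarged by $\tau$. Continue it after $\tau$ with independent Brownian increments, and call the result $X$. Then $X$ is a Brownian motion in a filtration to which $X'$ is adapted, so $(X,X')$ is causal. On $\{\tau>T\}$, we have $X'=X+v$. Finally,
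$$P(\tau\le T)=E\Big[1-\frac{D_T}{D^*_T}\Big]\le E\log\frac{D^*_T}{D_T}\le\sqrt{2/\pi}\,\|\dot v\|_2+\tfrac12\|\dot v\|_2^2\le2\|\dot v\|_2.\qedhere$$
\end{proof}

\begin{proposition}
Let $d=1$ and $m(h)=1\wedge\|h\|+1\wedge|h_T|^{1/2}$.

1) For every convex generator and every $\xi\in\cC(m,k)$, the conclusion of Proposition \ref{term} holds, and $|\bar Z_t|\le2+4(T-t)^{-1/2}$.

2) For the generator $g_2$, there is no time interval on which $\bar Z$ is bounded uniformly over $\xi\in\cC(m,2)$.
\end{proposition}

\begin{proof}
1) For $h\in H_t$, apply Lemma \ref{causal} with $v$ affine on $[t,T]$ and $v_T=h_T$. This gives
$$C_t(h)\le\big(2+4(T-t)^{-1/2}\big)\|\dot h\|_1.$$
Conclude by Theorem \ref{dual}, Lemma \ref{shift} and Proposition \ref{term}.

2) Let $h\in H_t$ be nondecreasing, with $h_T=\|\dot h\|_1=x$. Suppose that a bicausal coupling with difference $M$ satisfies $E[m(h+M)]\le Kx$, where $K\ge1$. Put $M^*=\sup_s|x+M_s|$. For $x<\lambda\le1/(4K^2)$, optional stopping gives
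$$x\le\lambda P(M^*\ge\lambda)+E\big[|x+M_T|\,;\,M^*<\lambda\big]\le\lambda P(M^*\ge\lambda)+\sqrt\lambda\,Kx.$$
Hence $P(M^*\ge\lambda)\ge x/(2\lambda)$. Since $M^*\le\|h+M\|+x$, integration over $\lambda$ yields
$$\frac x2\log\frac1{4K^2x}\le E[1\wedge M^*]\le(K+1)x.$$
This is impossible for small $x$. Therefore $A_t(h)/\|\dot h\|_1\to\infty$ as $x\to0$.

Now suppose that $|\bar Z|\le K$ on $[t,t+\eta]$ for all $\xi\in\cC(m,2)$. The proof of $3\Rightarrow1$ in Theorem \ref{equiv} gives $A_t(h)\le K\|\dot h\|_1$ whenever $\dot h$ is supported in that interval. This is a contradiction.
\end{proof}

\end{document}
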